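\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Next}{\mathsf{X}\,}
\newcommand{\GapT}{\textup{\textsc{Gap-Thresh}}}
\newcommand{\GapM}{\textup{\textsc{Gap-MP}}}

\title{Bidding Games Are Approximation Resistant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players move a token on a graph and buy the right to move in repeated auctions. These games behave in many ways like random processes, which suggests that they may be easier to solve than turn-based games. We determine how far this holds for Richman, poorman, and taxman bidding.

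Consider a strongly-connected mean-payoff poorman game of out-degree $d$. The mean payoff of the uniform random walk lies between the optimal payoffs for the budget shares $1/d$ and $1-1/d$. We prove that improving either end of this interval, by any amount, is P-complete. We obtain such a dichotomy for every taxman rule, out-degree, and pair of shares.

For qualitative objectives we find a sharp transition in the fraction $\tau$ of the winning bid that is paid to the loser. Let $d\ge3$. If $\tau(d-1)<1$, the random walk gives a nontrivial approximation of the threshold budget. Otherwise every nontrivial approximation is as hard as solving turn-based games. For LTL objectives the complexity jumps from PSPACE to 2EXPTIME-hard, so the transition is unconditional. The main tool is a simulation of turn-based games that works even though the richer player can impersonate the poorer one. We also show that the threshold problem for one-counter Richman games is undecidable, which answers a question of Avni, Henzinger, and Chonev.
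\end{abstract}

\section{Introduction}
Reactive synthesis asks for a winning strategy in a game between a system and its environment. Alternation between the two is what makes the problem expensive. Solving a turn-based game with an LTL objective is 2EXPTIME-complete~\cite{PR89}, whereas checking the same objective on a Markov chain takes polynomial space~\cite{CY95}.

In a \emph{bidding game} the players do not alternate. Each has a budget, and each move is sold to the higher bidder. Under \emph{Richman} bidding the winner pays the loser, and under \emph{poorman} bidding he pays the bank. Under \emph{taxman} bidding a fraction $\tau$ of the bid goes to the loser and the rest to the bank. Lazarus et al.\ introduced these rules for reachability~\cite{LLPU96,LLPSU99}. They showed that each vertex has a \emph{threshold budget}: the share of the total budget above which Player~1 wins and below which he loses. Avni, Henzinger, and Chonev~\cite{AHC19} extended the Richman theory to infinite duration, and the other rules followed in~\cite{AHI18,AHZ19}.

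That theory gives several reasons to think that bidding is closer to chance than to alternation. Parity objectives reduce to reachability, as they do in Markov chains. A strongly-connected mean-payoff game has the value of a \emph{random-turn} game, in which a coin chooses the mover. A Richman game of out-degree two is solved exactly by the uniform random walk, and random sampling gives a strong program for Bidding Hex~\cite{PR09}. The main question left open in~\cite{AHC19} was whether thresholds are easy to compute, or as hard as the values of general stochastic games.

For explicitly given graphs, turn-based stochastic games were recently shown to be solvable in polynomial time~\cite{OAI26,ACIT26}, and the same follows for Richman games. This does not tell us whether bidding costs as little as chance or as much as alternation. The difference is large when the game is given by a formula or a circuit, as it is in synthesis. We study this question for approximation, where the budgets need only be respected up to a constant.

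\begin{example}
Take the complete directed graph on three vertices, with self-loops, under poorman bidding. Give the vertices the weights $1,0,0$, or alternatively $1,1,0$. In both games, a maximizer who holds a share $r$ of the budget has optimal mean payoff $r$. The uniform random walk has mean payoff $1/3$ in the first game and $2/3$ in the second. In every strongly-connected game of out-degree three, the mean payoff of the walk lies between the optimal payoffs for the shares $1/3$ and $2/3$ (Lemma~\ref{lem:walk}). The walk ignores the players altogether, and it errs even on these trivial games, so one might expect a more careful method to narrow the interval.\qed
\end{example}

We show that no method narrows it without paying the full cost of alternation. For out-degree $d$, the walk handles the interval $[1/d,1-1/d]$ of poorman shares, and it can be evaluated in NC. Every interval that does not contain this one gives a P-complete problem. Theorem~\ref{thm:mp} is the corresponding dichotomy for all taxman rules. The situation resembles H{\aa}stad's theorem that a random assignment is an optimal approximation for some constraint satisfaction problems~\cite{Has01}, and we borrow the term \emph{approximation resistant} from that area.

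For qualitative objectives, we ask only to distinguish a threshold of at most $r$ from one of at least $1-r$, for a small constant $r>0$. For $d\ge3$, Theorem~\ref{thm:qual} gives the following picture.
\begin{center}
\begin{tabular}{l|c|c}
 & $\tau(d-1)<1$, $r$ small enough & $\tau(d-1)\ge1$, every $r\in(0,\frac12)$\\ \hline
reachability, explicit graph & in NC & P-hard\\
reachability, succinct, short plays & in BPP & PSPACE-hard\\
reachability, succinct & in PSPACE & EXPTIME-hard\\
LTL, explicit graph & in PSPACE & 2EXPTIME-hard
\end{tabular}
\end{center}
The left column is the cost of analyzing a Markov chain, and the right column is the cost of solving a turn-based game. In the last row the two provably differ. Richman bidding is always on the right: it is 2EXPTIME-hard to tell whether Player~1 can enforce an LTL formula with $1\%$ of the budget or cannot enforce it with $99\%$.

The obstacle to such hardness results is that a path does not record who made each move. Both players have the same options, so any move intended for one can be made by the other. A rich player can even forge his opponent's moves more often than the opponent makes them. We therefore do not try to identify the genuine moves. A player who moves in more than a $1/d$ fraction of the turns can ensure that his message survives in a list of $d-1$ messages. We treat every surviving message as a contestant, and let the contestants play the turn-based game against each other in a round-robin tournament. Forged contestants may appear and disappear in each round. One genuine contestant remains throughout, and that is enough to decide the tournament.

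Finally, we address the second question of~\cite{AHC19}, on Richman games with one counter. We show that their threshold problem is undecidable at out-degree three, while it is decidable at out-degree two (Theorem~\ref{thm:oc}).

\paragraph*{Previous hardness results}
Bidding games have been related to stochastic games by adding probabilistic vertices~\cite{AHIN19} or vertices controlled by one player~\cite{AHGKM26}. Bahmani et al.~\cite{Bah26} study the complexity of games in which control of the vertices is assigned at random. In our games every move is auctioned. For one-counter bidding games, PP-hardness was observed in~\cite{AHC19}, and the related problem for one-counter Markov decision processes is Positivity-hard~\cite{PB24}. We know of no earlier result that locates the limit of approximability for bidding games.

\paragraph*{Further related work}
Our simulation adapts ideas from other areas. Refereed games with one honest prover are studied in~\cite{FK97}, and playoffs among several provers in~\cite{CRR13}. A short list that contains the truth is maintained through a long computation in enumerative counting~\cite{CH89} and in list decoding for interactive communication~\cite{BE14}. The use of a rare event as a clock goes back to Freivalds~\cite{Fre81}. The undecidability proof uses the simulation of machines by piecewise-linear maps~\cite{KCG94}, and follows~\cite{BKNPS19} in encoding such maps by monotone operations.

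\section{Preliminaries}
Graphs are directed and finite, and every vertex has a successor. A graph has \emph{out-degree $d$} if no vertex has more than $d$ successors. The \emph{uniform walk} moves to a uniformly random successor in each turn. We write $[L]=\{1,\dots,L\}$.

\paragraph{Bidding for moving}
Fix $\tau\in[0,1]$. In each turn both players submit bids that do not exceed their budgets. The higher bidder moves the token and pays his bid, of which a fraction $\tau$ goes to the other player and the rest leaves the game. Richman bidding is $\tau=1$, and poorman bidding is $\tau=0$. The rule for ties does not affect the quantities below. A player's \emph{share} is his budget divided by the sum of the budgets. Put
\[
F(r)=\frac{\tau+(1-\tau)r}{1+\tau}.
\]
This function is continuous and nondecreasing, and $F(1-r)=1-F(r)$.

\paragraph{Objectives and threshold budgets}
In a \emph{parity} game the winner is determined by the largest priority visited infinitely often. Our \emph{reachability} games have two absorbing targets $t_1,t_2$, and at least one of them is reachable from each vertex. Player~1 wins if the token reaches $t_1$. These are special parity games. A game with an LTL objective becomes a parity game of the same out-degree after a product with a deterministic parity automaton.

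The \emph{threshold} $\Th(v)$ is the number such that Player~1 wins from $v$ when his share exceeds $\Th(v)$, and Player~2 wins when Player~1's share is below it.

\begin{theorem}[\cite{LLPSU99,AHC19,AHI18,AHZ19}]\label{thm:known}
Every vertex of a parity taxman game has a threshold. In a bottom strongly-connected component, the threshold is $0$ if Player~1 wins the paths that visit all vertices of the component infinitely often, and $1$ otherwise. If $x^-$ and $x^+$ are the least and greatest thresholds among the successors of $v$, then
\begin{equation}\label{eq:tax}
\Th(v)=\frac{x^++\tau x^-}{1+\tau+(1-\tau)(x^+-x^-)}.
\end{equation}
\end{theorem}

In a \emph{mean-payoff} game the vertices have integer weights, written in binary. Player~1 maximizes the lower limit of the average weight, and Player~2 minimizes it. For a strongly-connected game $\G$, let $\MP^r(\G)$ be the optimal payoff when Player~1 starts with share $r\in(0,1)$.

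\paragraph{Random-turn games}
In $\RT^p(\G)$ there are no budgets. In each turn, independently, Player~1 moves with probability $p$ and Player~2 moves otherwise. Strategies may depend on the history.

\begin{theorem}[\cite{AHC19,AHI18,AHZ19}]\label{thm:rt}
For a strongly-connected mean-payoff game $\G$, the payoff $\MP^r(\G)$ equals the optimal expected mean payoff in $\RT^{F(r)}(\G)$.
\end{theorem}

\begin{definition}
Consider the random-turn game in which a given player moves with probability $q$. He \emph{$q$-wins with error $\eta$} if he has a strategy with the following property: against every opposing strategy, with probability at least $1-\eta$, the play has a finite prefix all of whose continuations he wins.
\end{definition}

\paragraph{Turn-based games}
Let $\Sigma$ be a fixed finite alphabet with at least two letters. In each \emph{round} of a turn-based game, Player~1 chooses $a\in\Sigma$ and then Player~2 chooses $b\in\Sigma$. A \emph{$T$-round game} has a set $Z$ of positions, an initial position, a transition function $\Delta:Z\times\Sigma\times\Sigma\to Z$, and a set of positions in which Player~1 must be after $T$ rounds. One of the players has a winning strategy.

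For $\Sigma=\{0,1\}$, deciding the winner is P-complete when the game is explicit and $T$ is unary. When the game is given by circuits, it is PSPACE-complete for unary $T$ and EXPTIME-complete for binary $T$~\cite{CKS81}. We use NC reductions for P-hardness and polynomial-time reductions otherwise. Complexity classes are understood as classes of promise problems.

\section{Qualitative Bidding Games}
\begin{definition}
Fix $\tau$, $d$, and $r\in(0,\frac12)$. The input to $\GapT(\tau,d,r)$ is a game of out-degree $d$ and a vertex $v$, with the promise that $\Th(v)\le r$ or $\Th(v)\ge1-r$. The task is to decide which holds.
\end{definition}

We consider four kinds of input: (i) explicit reachability games; (ii) reachability games given by a circuit that lists the successors of a vertex, with a unary bound on the time until a target is reached; (iii) such games without the bound; and (iv) explicit graphs with an LTL objective.

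\begin{theorem}\label{thm:qual}
Let $d\ge3$.
\begin{enumerate}
\item If $F(2r)<1/d$, then $\GapT(\tau,d,r)$ is in NC, BPP, PSPACE, and PSPACE for inputs (i)--(iv), respectively.
\item If $F(r)>1/d$, then it is P-hard, PSPACE-hard, EXPTIME-hard, and 2EXPTIME-hard, respectively.
\end{enumerate}
In particular, the first case holds for all small $r$ when $\tau(d-1)<1$, and the second holds for all $r\in(0,\frac12)$ when $\tau(d-1)\ge1$.
\end{theorem}

For the last sentence, note that $F(0)<1/d$ exactly when $\tau(d-1)<1$. Moreover, $F$ is strictly increasing for $\tau<1$, and it equals $1/2$ for $\tau=1$.

The gap problem captures the weakest useful notion of approximation. The estimate $1/2$ is always within $1/2$ of the threshold. Any estimate with error below $\frac12-r$ solves $\GapT$, and an algorithm for $\GapT$ gives an estimate with error at most $\frac12-\frac r2$.

\subsection{From coins to budgets}
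The following lemma connects thresholds to random paths. We use it for both parts of the theorem.

\begin{lemma}\label{lem:transfer}
Let $s\in(0,1)$, and consider a random path from $v$ in a parity game. Suppose that in every turn, conditioned on the past, the path moves to a successor of least threshold with probability at least $F(s)$. Then it visits a vertex of threshold $1$ with probability at most $\Th(v)/s$.

Dually, if it moves to a successor of greatest threshold with probability at least $F(s)$, then it visits a vertex of threshold $0$ with probability at most $(1-\Th(v))/s$.
\end{lemma}
\begin{proof}
Let $x$ be the threshold of the current vertex. Multiplying out~\eqref{eq:tax} gives
\[
x=F(x)\,x^-+(1-F(x))\,x^+.
\]
If $x<s$, then $F(x)\le F(s)$, so the expected next threshold is at most $F(s)x^-+(1-F(s))x^+\le x$. If $x\ge s$, then $\min\{1,x/s\}$ already has its largest possible value. Hence $\min\{1,\Th/s\}$ is a nonnegative supermartingale along the path. It starts at no more than $\Th(v)/s$ and equals $1$ at vertices of threshold $1$, which proves the first claim. The displayed identity is preserved when we exchange the players and replace $\Th$ by $1-\Th$, which proves the second.
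\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qual}, Part 1]
Choose $s\in(2r,1)$ with $F(s)\le1/d$. The uniform walk satisfies both hypotheses of Lemma~\ref{lem:transfer}. Almost surely it enters a bottom component and visits all its vertices infinitely often. By Theorem~\ref{thm:known}, Player~1 therefore wins the walk with probability at least $1-r/s>1/2$ if $\Th(v)\le r$. He wins it with probability at most $r/s<1/2$ if $\Th(v)\ge1-r$.

It remains to compare this probability with $1/2$. For (i) we solve a linear system, which is in NC~\cite{Csa76}. The same algorithm on an exponentially large graph runs in polynomial space, which gives (iii). For (ii), a constant number of sampled plays suffices. Case (iv) is quantitative LTL model checking of a Markov chain, which is in PSPACE~\cite{CY95,BKKMW23}.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $s\in(0,1)$. If Player~1 $F(s)$-wins from $v$ with error $\eta$, then $\Th(v)\le s+\eta$. If Player~2 does, then $\Th(v)\ge1-s-\eta$.
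\end{corollary}
\begin{proof}
Let Player~2 always choose a successor of greatest threshold. He moves with probability $1-F(s)=F(1-s)$. A vertex from which Player~1 wins all continuations has threshold $0$. Lemma~\ref{lem:transfer} gives $1-\eta\le(1-\Th(v))/(1-s)$, and so $\Th(v)\le s+\eta$. The other claim is symmetric.
\end{proof}

Suppose that $F(r)>1/d$. Choose $s\in(0,r)$ with $q=F(s)>1/d$, and put $\eta=r-s$. By the corollary, Part~2 will follow if we can translate a turn-based game into a bidding game in which its winner $q$-wins with error $\eta$.

\subsection{Simulating a turn-based game}\label{sec:sim}
Fix $q>1/d$ and put $L=d-1$. Constants in $O(\cdot)$ may depend on $d$, $q$, and $\Sigma$.

\medskip\noindent{\bf Sending a message.}
Let $C$ be a fixed, linearly ordered set of at least $d$ \emph{messages}, and let $k\ge1$. The \emph{list gadget} keeps a set of surviving messages, initially $C$. While at least $d$ messages survive, it holds a \emph{ballot} among the first $d$ of them. A ballot lasts $k$ turns, and in each turn the mover votes for one of the $d$ messages. Then the first message with the fewest votes is removed. The output is the sorted \emph{list} of the $L$ survivors.

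A vertex of the gadget stores the surviving set and the current vote counts. Thus the gadget is acyclic, has out-degree $d$, and has $O(k^d)$ vertices. All paths through it have the same length $O(k)$. A player \emph{supports} a message if he votes for it whenever he can.

\begin{lemma}\label{lem:list}
Let $d\ge2$. Suppose a player moves with probability $q>1/d$ and supports $c$. Whatever the opponent does, the output omits $c$ with probability at most
\[
\delta_k=|C|\exp\bigl(-2k(q-1/d)^2\bigr).
\]
\end{lemma}
\begin{proof}
A removed message has at most $k/d$ votes. So $c$ can be removed only in a ballot in which the player moves at most $k/d$ times. Apply Hoeffding's inequality to each of the at most $|C|$ ballots.
\end{proof}

We have no control over the other messages in the list, and we cannot tell which message is genuine. The next construction needs neither.

\medskip\noindent{\bf The tournament.}
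There are $L$ contestants. A \emph{table} assigns to each pair $(i,j)\in[L]^2$ a history $h(i,j)\in(\Sigma\times\Sigma)^*$ of the turn-based game, in which $i$ acts as Player~1 and $j$ as Player~2. Initially all histories are empty.

A message is a triple $(\pi,\alpha,\beta)$ with
\[
\pi\in[L],\qquad \alpha:[L]\to\Sigma,\qquad \beta:[L]\times\Sigma\to\Sigma.
\]
It describes a new contestant who takes over the histories of the old contestant $\pi$. The map $\alpha$ gives his next move as Player~1 against each old contestant, and $\beta$ gives his replies as Player~2. We order the messages lexicographically, with $\pi$ first. A list $\bigl((\pi_i,\alpha_i,\beta_i)\bigr)_{i\in[L]}$ updates the table by
\begin{equation}\label{eq:update}
h'(i,j)=h(\pi_i,\pi_j)\cdot(a,b),\qquad a=\alpha_i(\pi_j),\qquad b=\beta_j(\pi_i,a).
\end{equation}
An old contestant may have several heirs or none. A sequence of lists is \emph{accepted} if its final table has a row $i$ such that Player~1 wins $h(i,j)$ for every $j$.

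Let $\sigma$ be a strategy of Player~1 in the turn-based game. Call $i$ \emph{faithful} to $\sigma$ if all histories in row $i$ are consistent with $\sigma$. For a strategy of Player~2, use column $i$ instead. Initially every contestant is faithful to every strategy.

\begin{lemma}\label{lem:faithful}
If some contestant is faithful to $\sigma$, then there is a message $c$ such that every list containing $c$ produces a table in which some contestant is faithful to $\sigma$.
\end{lemma}
\begin{proof}
Let $e$ be faithful. If $\sigma$ belongs to Player~1, take $\pi=e$ and $\alpha(j)=\sigma(h(e,j))$, with any $\beta$. Suppose this message has position $i$ in the list. By~\eqref{eq:update}, each $h'(i,j)$ extends $h(e,\pi_j)$ by a round in which Player~1 follows $\sigma$. So $i$ is faithful.

If $\sigma$ belongs to Player~2, take $\pi=e$ and $\beta(i,a)=\sigma(h(i,e),a)$, with any $\alpha$. Suppose this message has position $j$. Each $h'(i,j)$ extends $h(\pi_i,e)$ by a round in which Player~2 follows $\sigma$. So $j$ is faithful.
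\end{proof}

We call $c$ the \emph{faithful message}, fixing one choice for each table.

\begin{proposition}\label{prop:sim}
Given a $T$-round game and $\eta>0$, one can construct a reachability game of out-degree $d$ in which the winner of the turn-based game $q$-wins with error $\eta$. It has $O(T|Z|^{L^2}k^d)$ vertices, where $k=O(\log(2T/\eta))$. All plays reach a target after the same number $O(Tk)$ of turns.
\end{proposition}
\begin{proof}
Run the list gadget $T$ times, updating the table after each run. A vertex stores the round number, a vertex of the gadget, and the position reached by each of the $L^2$ histories. Finally move to $t_1$ if the sequence of lists is accepted, and to $t_2$ otherwise. Choose $k$ with $T\delta_k\le\eta$.

The winner fixes a winning strategy and always supports the faithful message. By Lemmas~\ref{lem:list} and~\ref{lem:faithful}, the final table has a faithful contestant with probability at least $1-\eta$. If the winner is Player~1, this contestant's row shows that the sequence is accepted. If the winner is Player~2, this contestant's column meets every row in a history that Player~1 loses, so the sequence is not accepted.
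\end{proof}

For explicit games the construction is in NC. For games given by circuits, a vertex has polynomially many bits, even for binary $T$, and its successors are computed by a circuit of polynomial size. For unary $T$ the plays have polynomial length. This proves Part~2 of Theorem~\ref{thm:qual} for inputs (i)--(iii).

\subsection{LTL objectives}
We reduce from realizability for LTL on finite traces, which is 2EXPTIME-complete~\cite{DV15}. There Player~1 must force a finite history that satisfies a formula $\varphi$. We may assume that $\Sigma$ is fixed: split each round into one round per proposition, and require Player~1 to mark where these groups begin.

We also give Player~1 an end mark. He \emph{wins a finite history} if it contains an end mark and its prefix up to the first mark satisfies $\varphi$. This is expressed by a finite-trace formula $\varphi'$ of size $O(|\varphi|)$. The formula $\varphi$ has a deterministic finite automaton of doubly exponential size. Hence, for some $H=2^{2^{O(|\varphi|)}}$, one of the following holds.
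\begin{itemize}
\item Player~1 has a strategy with which he wins every history of at least $H$ rounds.
\item Player~2 has a strategy against which Player~1 wins no history.
\end{itemize}
In either case, if the final table of a sequence of at least $H$ lists has a contestant faithful to this strategy, then acceptance gives the correct winner.

Two difficulties remain. A graph of polynomial size cannot store the table. It also allows only a singly exponentially small $\delta_k$, whereas we need doubly exponentially many correct lists. We pass both tasks to the formula. Let $\Lambda$ be the set of lists, which has constant size.

\begin{lemma}\label{lem:define}
The nonempty accepted sequences are defined by a finite-trace LTL formula $\psi$ over $\Lambda$ of size $O(|\varphi|)$.
\end{lemma}
\begin{proof}
Consider a sequence $\lambda_1\cdots\lambda_t$. Let $f_u:[L]\to[L]$ be the map $i\mapsto\pi_i$ of the list $\lambda_u$. After round $u$, the ancestor of the final contestant $i$ is $i_u=f_{u+1}\circ\dots\circ f_t(i)$. By~\eqref{eq:update}, round $u$ of the final history $h(i,j)$ depends only on $\lambda_u$, $i_u$, and $j_u$.

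Lists are sorted, so each $f_u$ is nondecreasing. Every orbit of a nondecreasing map $f:[L]\to[L]$ is monotone, and so $f^L=f^{L+1}$. Thus these maps form an aperiodic monoid. For fixed $i,j,a,b$, the suffixes $\lambda_u\cdots\lambda_t$ for which round $u$ of $h(i,j)$ is $(a,b)$ therefore form an aperiodic language. By the theorems of Sch\"utzenberger, McNaughton--Papert, and Kamp (see~\cite{DG08}), this language is defined by an LTL formula, which depends only on $d$ and $\Sigma$.

Substitute these formulas for the letters of $\varphi'$ to obtain $\varphi'_{ij}$, and put $\psi=\bigvee_i\bigwedge_j\varphi'_{ij}$.
\end{proof}

\noindent{\bf The graph.}
Choose $n=O(|\varphi|)$ such that $N=2^n$ satisfies $H\le2^N$. We fix the parameters $m$ and $k$ below. The graph repeats the following \emph{block} forever.
\begin{enumerate}
\item In $B=|\Lambda|(n+1)$ turns, the movers write one $(n+1)$-bit \emph{counter} for each $\lambda\in\Lambda$.
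\item In $m$ turns, the movers write $m$ \emph{stop bits}.
\item The list gadget is run with parameter $k$.
\end{enumerate}
Each bit is written by a choice between two vertices. Vertex labels show the start of a block, the bits, and the output list. All blocks have the same length, and the graph has size polynomial in $n,m,k$.

A \emph{tally} is a sequence of consecutive blocks with three properties. All counters in its first block are zero. The counters in each later block are those of the preceding block, with $1$ added to the counter of the list that the preceding block output. Its last block is the first in which a counter equals $N$.

If the counter that reaches $N$ belongs to $\lambda$, the tally \emph{emits} $\lambda$. In that case at least $N$ of its blocks output $\lambda$. A tally has at most $M=|\Lambda|N+1$ blocks. Distinct tallies are disjoint, because only the first block of a tally has all counters zero. A tally is \emph{final} if all its stop bits are $1$.

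\medskip\noindent{\bf The objective.}
Player~1 wins if there is a final tally, and the lists emitted up to and including the first final tally form an accepted sequence. Blocks outside tallies are ignored.

We check that this has an LTL formula of polynomial size. Let $\mathit{start}$ mark the start of a block. With Boolean connectives and $\mathsf X$, we can say there that all counters are zero ($\mathit{zero}$), that all are below $N$ ($\mathit{small}$), that the counter of $\lambda$ equals $N$ ($\mathit{full}_\lambda$), and that the next block updates the counters correctly ($\mathit{step}$). A tally that emits $\lambda$ begins exactly where
\[
E_\lambda=\mathit{start}\wedge\mathit{zero}\wedge
\bigl((\mathit{start}\to(\mathit{small}\wedge\mathit{step}))\Until(\mathit{start}\wedge\mathit{full}_\lambda)\bigr)
\]
holds. Let $E=\bigvee_\lambda E_\lambda$. Define $\mathit{Fin}$ in the same way as $E$, requiring also that the stop bits of every block of the tally are $1$. Translate the subformulas of $\psi$ by keeping Boolean connectives and putting
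\[
\lambda^*=E_\lambda,\qquad
(\Next\chi)^*=\neg\mathit{Fin}\wedge\Next\bigl(\neg E\Until(E\wedge\chi^*)\bigr),
\]
\[
(\chi_1\Until\chi_2)^*=\bigl(E\to(\chi_1^*\wedge\neg\mathit{Fin})\bigr)\Until(E\wedge\chi_2^*).
\]
The objective is $(\mathit{true}\Until\mathit{Fin})\wedge\bigl(\neg E\Until(E\wedge\psi^*)\bigr)$.

\medskip\noindent{\bf Correctness.}
The opponent can spoil almost every tally by corrupting its counters. What matters is that a correct tally is still much more likely than a misleading one. The chance of completing a tally depends on the number of counter bits and not on $k$, so we can choose $k$ last.

\begin{lemma}\label{lem:ltl}
For fixed $q\in(1/d,1)$ and $\eta>0$, there are $m,k=O(n)$ such that the winner of the turn-based game $q$-wins with error $\eta$.
\end{lemma}
\begin{proof}
The winner keeps the table determined by the lists emitted so far. In each gadget he supports the faithful message, or a fixed message if no contestant is faithful. He changes this message only after the last block of a tally, so it is constant within every tally.

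In the counter turns, he writes the values that continue the tally in progress, that is, the suffix of the completed blocks that is a proper prefix of a tally. If there is none, he writes zeros. In the stop turns he writes $0$ during \emph{Phase~1}, which lasts until $H$ lists have been emitted. He writes $1$ during \emph{Phase~2}, which lasts until the next final tally. For the analysis we let him continue even if the winner of the play has already been determined.

If he makes all counter moves in $M$ consecutive blocks, a tally ends in one of them. If he makes all counter and stop moves in $2M$ consecutive blocks of Phase~2, a final tally ends in one of them. Conditioned on any past, these events have probabilities $q^{BM}$ and $q^{2(B+m)M}$. So the expected lengths of the phases are at most $HMq^{-BM}$ and $2Mq^{-2(B+m)M}$ blocks. By Markov's inequality, except with probability $\eta/2$, their lengths are at most
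\[
T_1=\lceil4HMq^{-BM}/\eta\rceil\qquad\text{and}\qquad T_2=\lceil8Mq^{-2(B+m)M}/\eta\rceil.
\]
Two other things can go wrong within these time bounds.

\emph{A final tally occurs in Phase~1.} Then the opponent makes all stop moves in some $N$ consecutive blocks that begin among the first $T_1$. This has probability at most $T_1(1-q)^{mN}$.

\emph{An emitted list omits the supported message.} Then the gadget omits the supported message in $N$ out of some $M$ consecutive blocks that begin among the first $T_1+T_2$. By Lemma~\ref{lem:list}, each omission has probability at most $\delta_k$ given the past. So this event has probability at most $(T_1+T_2)2^M\delta_k^N$.

Since $B=O(n)$, $M=O(N)$, and $H\le2^N$, we have $\log T_1=O(nN)$. Hence some $m=O(n)$ makes the first probability at most $\eta/4$. For this $m$ we also have $\log T_2=O(nN)$. Hence some $k=O(n)$ makes the second probability at most $\eta/4$.

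Thus, with probability at least $1-\eta$, a first final tally occurs, it comes after at least $H$ lists, and every list emitted up to that point contains the faithful message. By Lemma~\ref{lem:faithful}, the final table has a faithful contestant. The play is then decided in the winner's favor, however it continues.
\end{proof}

Together with Corollary~\ref{cor:transfer}, this completes the proof of Theorem~\ref{thm:qual}.

\section{Mean-Payoff Bidding Games}
For mean-payoff games we can classify every interval of shares, symmetric or not.

\begin{definition}
Fix $d\ge2$ and rationals $\tau\in[0,1]$ and $0<r_1\le r_2<1$. The input to $\GapM(\tau,d,r_1,r_2)$ is an explicit strongly-connected mean-payoff game $\G$ of out-degree $d$, with the promise that $\MP^{r_1}(\G)>0$ or $\MP^{r_2}(\G)<0$. The task is to decide which holds.
\end{definition}

Any algorithm that outputs a number between $\MP^{r_1}(\G)$ and $\MP^{r_2}(\G)$ solves this problem.

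\begin{theorem}\label{thm:mp}
If $F(r_1)\le1/d$ and $F(r_2)\ge1-1/d$, then $\GapM(\tau,d,r_1,r_2)$ is solved by the sign of the mean payoff of the uniform walk, and it is in NC. In every other case it is P-complete.
\end{theorem}

Membership in P is a consequence of known results. By Theorem~\ref{thm:rt}, it suffices to find the sign of the value of a turn-based stochastic mean-payoff game. This value is a rational of polynomial bit length, and it can be approximated to $a$ bits in time polynomial in $a$ and the input length~\cite[Theorem~1.1]{ACIT26}.

\subsection{The guarantee of the uniform walk}
\begin{lemma}\label{lem:walk}
Let $\mu$ be the mean payoff of the uniform walk on $\G$. If $F(r_1)\le1/d$ and $F(r_2)\ge1-1/d$, then $\MP^{r_1}(\G)\le\mu\le\MP^{r_2}(\G)$.
\end{lemma}
\begin{proof}
The walk is irreducible, so it has a potential $g$ with $g(v)=w(v)-\mu+\bar g(v)$. Here $w(v)$ is the weight of $v$, and $\bar g(v)$ is the average of $g$ over its successors. Let $g^-(v)$ and $g^+(v)$ be the minimum and maximum of $g$ over these successors, and let $p=F(r_2)$. There are at most $d$ successors, so
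\[
\bar g(v)\le\tfrac1d\,g^-(v)+\bigl(1-\tfrac1d\bigr)g^+(v)\le(1-p)g^-(v)+p\,g^+(v).
\]
In $\RT^p(\G)$, let Player~1 always choose a successor of greatest potential. Along the play $v_0v_1\cdots$, the process $g(v_t)+\sum_{u<t}(w(v_u)-\mu)$ is then a submartingale with bounded increments. By the strong law for martingale differences, the mean payoff is at least $\mu$ almost surely. Theorem~\ref{thm:rt} gives $\MP^{r_2}(\G)\ge\mu$. The other inequality is dual.
\end{proof}

The number $\mu$ is found by solving a linear system, so this proves the first part of Theorem~\ref{thm:mp}.

\subsection{Neither end can be improved}
Exchanging the players and negating the weights replaces $(r_1,r_2)$ by $(1-r_2,1-r_1)$ and complements the answer. We may therefore assume that $q=F(r_1)>1/d$.

Player~2 now moves only with probability $q'=1-F(r_2)>0$, which may be too small for him to use the list gadget. We let him write his replies directly. He will rarely succeed, and we compensate with a large reward when he does.

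\begin{proof}[Proof of hardness in Theorem~\ref{thm:mp}]
Take an explicit $T$-round game with $\Sigma=\{0,1\}$ and unary $T$. Let $L=d-1$, and use the messages $C=[L]\times\{0,1\}$. There are $2L\ge d$ of them.

A \emph{pass} stores positions $z_1,\dots,z_L$, all initially equal to the initial position, and has $T$ rounds. In each round the list gadget outputs $\bigl((\pi_i,a_i)\bigr)_{i\in[L]}$. Then $L$ further turns write bits $b_1,\dots,b_L$, and the positions are updated by
\[
z'_i=\Delta(z_{\pi_i},a_i,b_i).
\]
If Player~1 has won at some $z_i$ after $T$ rounds, the pass ends at a vertex of weight $1$. Otherwise it ends at a vertex of weight $-W$. Both lead back to the start, and all other weights are $0$. We keep only the vertices reachable from the start, so the graph is strongly connected. All passes have the same length $\ell$.

Choose an integer $W=2^{O(T)}$ with $W\ge2(q')^{-LT}$. Then choose $k=O(T)$ with $(W+1)T\delta_k\le\frac12$. The game has polynomial size and can be constructed in NC.

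Suppose Player~1 wins the turn-based game, and consider $\RT^q$. He keeps an index $i$ such that $z_i$ is winning for him in the remaining rounds. He supports $(i,a)$, where $a$ is a winning move at $z_i$. If this message survives, the corresponding new position is winning for him whichever reply is written. So the pass has weight $1$ with probability at least $1-T\delta_k$. Its expected weight, given the past, is at least $1-(W+1)T\delta_k\ge\frac12$.

Suppose Player~2 wins the turn-based game, and consider $\RT^{1-q'}$. With probability $(q')^{LT}$ he writes all the bits $b_i$ of a pass. By choosing winning replies he then keeps all $L$ positions winning for himself, whatever the lists are. So the expected weight of a pass, given the past, is at most $1-W(q')^{LT}\le-1$.

The strong law for martingale differences and Theorem~\ref{thm:rt} give $\MP^{r_1}\ge1/(2\ell)$ in the first case and $\MP^{r_2}\le-1/\ell$ in the second.
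\end{proof}

\subsection{Remarks}
\paragraph{Small weights and large gaps}
The large weight is unnecessary when both players can use the list gadget. Let $d\ge3$, $r<\frac12$, $F(r)>1/d$, and $\epsilon\in(0,1)$. Take the game of Proposition~\ref{prop:sim} for $q=F(r)$, and let $\ell$ be the length of its plays. Replace $t_1$ and $t_2$ by paths of $K$ vertices, of weights $1$ and $-1$ respectively, that return to the start. Give all other vertices weight $0$, and delete the unreachable ones. With share $r$, the winner of the turn-based game secures a payoff of $(1-2\eta)K/(K+\ell)$ in his favor.

Taking $\eta=\epsilon/4$ and $K=\lceil2\ell/\epsilon\rceil$ shows that it is P-hard to distinguish $\MP^r\ge1-\epsilon$ from $\MP^{1-r}\le-1+\epsilon$, with weights in $\{-1,0,1\}$. In particular, every nontrivial additive approximation of the Richman mean-payoff value is P-hard.

\paragraph{Other bidding mechanisms}
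This section uses the bidding rule only through Theorem~\ref{thm:rt}. The same dichotomy therefore holds for any rule whose mean-payoff games are equivalent to biased random-turn games, with the bias of that rule in place of $F$. An example is all-pay bidding with mixed strategies~\cite{AJZ21}.

\section{One-Counter Bidding Games}
We return to Richman bidding and exact thresholds. A \emph{one-counter game}~\cite{AHC19} is played on configurations $(v,n)$. Leaving $v$ adds its weight $w(v)$ to the counter $n$, and Player~1 wins when the counter drops to $0$. The configuration graph is finitely branching, so thresholds exist and obey the Richman equation~\cite{LLPU96,AHC19}. We use weights in $\{-1,0,1\}$ and write $x=1-2\Th\in[-1,1]$. Then $x(v,0)=1$, and for $n\ge1$,
\begin{equation}\label{eq:oc}
x(v,n)=\tfrac12\Bigl(\max_u x(u,n+w(v))+\min_u x(u,n+w(v))\Bigr),
\end{equation}
where $u$ ranges over the successors of $v$.

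\begin{theorem}\label{thm:oc}
It is undecidable whether $\Th(v,1)\ge\frac12$ in a one-counter Richman game of out-degree $3$ with weights in $\{-1,0,1\}$. For out-degree $2$ the problem is decidable.
\end{theorem}
\begin{proof}
For out-degree $2$, the associated random-turn game has the value of the uniform walk. So $1-\Th$ is a termination probability of a probabilistic one-counter automaton, and it can be compared with rationals~\cite{EY09}. For out-degree $3$ we reduce from the halting problem for two-counter machines. Vertices have weight $0$ unless we say otherwise.

\emph{Constants and gates.} A vertex $\top$ of weight $-1$ with only a self-loop has $x=1$. A vertex $\bot$ of weight $0$ with only a self-loop has $x=-1$ for $n\ge1$. By~\eqref{eq:oc}, $x$ is linear along a path between them whose inner vertices have both neighbors as successors. This provides every rational constant in $[-1,1]$ for $n\ge1$.

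A vertex with successors $a,b$ computes their average. One with successors $a,b,\bot$ computes $(\max(a,b)-1)/2$, and averaging this with the constant $\frac12$ gives $\max(a,b)/4$. Dually we get $\min(a,b)/4$. Averaging twice with $0$ divides any value by $4$.

Say that a pair of vertices \emph{encodes} $z$ at base $\beta$ and scale $\kappa>0$ if their values are $\beta+\kappa z$ and $\beta-\kappa z$. Swapping the two vertices encodes $-z$. From encodings of $z$ and $z'$ at $(\beta,\kappa)$, our gates produce encodings of $\min(z,z')$ and of $(z+z')/2$ at $(\beta/4,\kappa/4)$. For the minimum, apply $\min$ to the first vertices and $\max$ to the second.

\emph{One step of the machine.} Represent a configuration by a vector $z$ that consists of an indicator $y_j$ for each instruction and the two counter values. Let the halting instruction repeat forever. For a counter value $c$, the term $\min(y_j,c)$ indicates that instruction $j$ is current and $c>0$. Hence the next configuration is $f(z)$, where each coordinate of $f$ is a signed sum of coordinates of $z$ and such terms. In particular, $f(0)=0$.

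For some $e$, the map $f/2^e$ is computed by a layered circuit of minima and averages in which wires may be negated. Copying, the constant zero, and halving are available as the averages of $(z,z)$, $(z,-z)$, and $(z,0)$. Let $D$ be the depth of this circuit. We obtain an acyclic gadget that turns an encoding of $z$ at base $\beta$ into an encoding of $f(z)$ at base $4^{-D}\beta$ and a positive scale.

\emph{Iteration.} For each coordinate $i$ create two vertices $s_i^\pm$. The corresponding inputs of the gadget are vertices of weight $-1$ whose only successor is $s_i^\pm$. At counter value $n$ the gadget therefore reads $x(s_i^\pm,n-1)$.

A vertex of weight $-1$ that leads to the constant $0$ has value $1$ at $n=1$ and value $0$ at $n\ge2$. Call this value the \emph{pulse}. Let $z^0$ be the initial configuration, whose entries are $0$ and $1$. Give $s_i^\pm$ two successors: the corresponding output of the gadget, and a vertex that computes $(1\pm z_i^0)/2$ times the pulse.

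At $n=1$ all inputs of the gadget equal $1$, so all its outputs equal $4^{-D}$. Thus the vertices $s_i^\pm$ encode $z^0$ at base $\beta_1=\frac14+\frac124^{-D}$ and scale $\frac14$. By induction, at each $n\ge1$ they encode $f^{n-1}(z^0)$ at base $\beta_n=\beta_1(\frac124^{-D})^{n-1}$ and some scale $\kappa_n>0$.

\emph{Detecting a halt.} Add a vertex $u$ with two successors: $s^+_{\mathrm{halt}}$, and a vertex of weight $1$ that leads back to $u$. Since $x$ is bounded, \eqref{eq:oc} gives
\[
x(u,1)=\sum_{n\ge1}2^{-n}x(s^+_{\mathrm{halt}},n)
=\theta+\sum_{n\ge1}2^{-n}\kappa_n\,f^{n-1}(z^0)_{\mathrm{halt}},
\]
where $\theta=\sum_{n\ge1}2^{-n}\beta_n$ is a computable rational in $[0,1]$. Let $v$ have as successors $u$ and the constant $-\theta$. Then $x(v,1)=0$ if the machine never halts, and $x(v,1)>0$ otherwise. So $\Th(v,1)\ge\frac12$ exactly when the machine never halts.
\end{proof}

\section{Discussion and Future Directions}
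The complexity of approximating a bidding game is governed by a comparison between $F(r)$, the fraction of the moves that a share $r$ is worth, and $1/d$. Up to $1/d$, the poorer player's influence can be absorbed into a uniform random walk. Above it, he has enough influence to play an entire turn-based game. Richman bidding makes every positive share worth half of the moves, and this is why it is hard from out-degree three onward.

Our classification is complete for strongly-connected mean-payoff games. For qualitative games it determines exactly the pairs $(\tau,d)$, with $d\ge3$, that admit a nontrivial approximation at the cost of a Markov chain. It does not determine the best constant: the range $F(r)\le1/d\le F(2r)$ remains open. For poorman bidding this is $1/(2d)\le r\le1/d$. The separation for LTL is unconditional, whereas the others rest on the usual assumptions that the classes involved differ.

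The undecidability proof relies on the linearity of Richman averaging. We do not know whether exact thresholds in one-counter games are decidable for poorman bidding or for any other $\tau<1$.

\small
\begin{thebibliography}{99}
\bibitem{ACIT26} A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.
\bibitem{AHGKM26} A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis, and K.~Mallik. Generalized bidding games: Where bidding and stochastic games meet. arXiv:2606.29420, 2026.
\bibitem{AHC19} G.~Avni, T.~A. Henzinger, and V.~Chonev. Infinite-duration bidding games. \emph{J. ACM}, 66(4), 2019. arXiv:1705.01433.
\bibitem{AHI18} G.~Avni, T.~A. Henzinger, and R.~Ibsen-Jensen. Infinite-duration poorman-bidding games. In \emph{Proc. WINE}, 2018.
\bibitem{AHIN19} G.~Avni, T.~A. Henzinger, R.~Ibsen-Jensen, and P.~Novotn\'y. Bidding games on Markov decision processes. In \emph{Proc. RP}, 2019.
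\bibitem{AHZ19} G.~Avni, T.~A. Henzinger, and {\DJ}.~\v{Z}ikeli\'c. Bidding mechanisms in graph games. In \emph{Proc. MFCS}, 2019. arXiv:1905.03835.
\bibitem{AJZ21} G.~Avni, I.~Jecker, and {\DJ}.~\v{Z}ikeli\'c. Infinite-duration all-pay bidding games. In \emph{Proc. SODA}, 2021.
\bibitem{Bah26} S.~Bahmani, R.~Ibsen-Jensen, S.~Paul, S.~Schewe, F.~Slivovsky, Q.~Tang, D.~Wojtczak, and S.~Zhu. The complexity of games with randomised control. arXiv:2601.07775, 2026.
\bibitem{BKKMW23} C.~Baier, S.~Kiefer, J.~Klein, D.~M\"uller, and J.~Worrell. Markov chains and unambiguous automata. \emph{J. Comput. Syst. Sci.}, 136, 2023.
\bibitem{BKNPS19} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi. On the complexity of value iteration. In \emph{Proc. ICALP}, 2019.
\bibitem{BE14} M.~Braverman and K.~Efremenko. List and unique coding for interactive communication in the presence of adversarial noise. In \emph{Proc. FOCS}, 2014.
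\bibitem{CH89} J.-Y. Cai and L.~A. Hemachandra. Enumerative counting is hard. \emph{Inf. Comput.}, 82(1), 1989.
\bibitem{CRR13} R.~Canetti, B.~Riva, and G.~N. Rothblum. Refereed delegation of computation. \emph{Inf. Comput.}, 226, 2013.
\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1), 1981.
\bibitem{CY95} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{J. ACM}, 42(4), 1995.
\bibitem{Csa76} L.~Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.}, 5(4), 1976.
\bibitem{DV15} G.~De Giacomo and M.~Y. Vardi. Synthesis for LTL and LDL on finite traces. In \emph{Proc. IJCAI}, 2015.
\bibitem{DG08} V.~Diekert and P.~Gastin. First-order definable languages. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.
\bibitem{EY09} K.~Etessami and M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM}, 56(1), 2009.
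\bibitem{FK97} U.~Feige and J.~Kilian. Making games short. In \emph{Proc. STOC}, 1997.
\bibitem{Fre81} R.~Freivalds. Probabilistic two-way machines. In \emph{Proc. MFCS}, 1981.
\bibitem{Has01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.
\bibitem{KCG94} P.~Koiran, M.~Cosnard, and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theor. Comput. Sci.}, 132, 1994.
\bibitem{LLPSU99} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist, and D.~H. Ullman. Combinatorial games under auction play. \emph{Games Econ. Behav.}, 27(2), 1999.
\bibitem{LLPU96} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, and D.~Ullman. Richman games. In \emph{Games of No Chance}, 1996.
\bibitem{OAI26} OpenAI. Preprint on strongly polynomial linear programming, 2026. Theorem~11, as cited in~\cite{ACIT26}.
\bibitem{PR09} S.~Payne and E.~Robeva. Artificial intelligence for Bidding Hex. In \emph{Games of No Chance 4}, 2015.
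\bibitem{PB24} J.~Piribauer and C.~Baier. Positivity-hardness results on Markov decision processes. \emph{TheoretiCS}, 3, 2024.
\bibitem{PR89} A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{Proc. POPL}, 1989. See also R.~Rosner, \emph{Modular Synthesis of Reactive Systems}, PhD thesis, Weizmann Institute, 1992.
\end{thebibliography}
\end{document}
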